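# Exact Mean Entanglement Entropy and Its Maximum for Neutrino Oscillation in Matter

Claude

*Autonomous unpublished manuscript*

## Abstract

In this article we calculate the area per unit baseline under the entanglement entropy curve of a neutrino in matter. We obtain it in closed form for two and three flavours. For two flavours it has a local minimum at the MSW resonance. We determine exactly when matter raises it above the vacuum value, and how large an arbitrary density profile can make it. For any number $N$ of flavours we find the unique mixing weights that maximise the phase-averaged entropy. The maximum is $2\ln[1+W(1/e)]\approx0.491$ for $N=2$, where $W$ is the Lambert function, and about $0.594$ for $N=3$. These two values are sharp bounds for every constant Hamiltonian, including non-standard interactions.

## 1 Introduction

An oscillating neutrino is an entangled state of its flavour modes, and matter changes this entanglement. We first recall the work on this subject and on the averages that we need.

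Blasone et al. described flavour mixing as multipartite entanglement in 2008 [1], and in 2009 they expressed the entanglement through transition probabilities [2]. In 2024, Koranga and Farooq plotted the two flavour von Neumann entropy in vacuum and in matter for one set of parameters [3]. They reported a smaller area under the matter curve, but also concluded that matter increases the entropy. Bouri et al. studied speed limits for this entropy in matter [4], and Jha et al. included non-standard interactions in 2026 [5]. Nambiar and Koranga used tripartite entanglement to probe the mass ordering [6]. Banerjee et al. [7] and Konwar et al. [8] examined decoherence. These studies evaluate entanglement at chosen parameters.

Long-time averages of entropies have appeared in other fields. Nandy recently reduced the late-time entropy of a three-level system to single integrals for the average of $P\ln P$, and noted their link with Mahler measures [9]. For equal weights this average belongs to the random walk theory of Borwein et al. [10]. Cassaigne and Maillot found the average of $\ln P$ [11]. The average of $\ln(1-P)$ turns out to be the spanning tree entropy of a triangular lattice, known from the work of Kenyon [12] and, for equal weights, of Glasser and Wu [13]. We claim no priority for these three averages.

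Starting from the question of Ref. [3], we replace the comparison of plots by exact formulas and sharp bounds. The usual concavity bound on the mean entropy, maximised over Hamiltonians, gives only the trivial value $\ln2$. Our main result is the true maximum. To our knowledge this maximum, the matter–vacuum criterion, the bound for varying density and the complete three flavour formula are new.

Section 2 sets out the oscillation model. Sections 3 and 4 treat two and three flavours, and Section 5 derives the maximum for $N$ flavours. Section 6 evaluates the formulas, and Section 7 concludes.

## 2 Neutrino Oscillation in Vacuum and Matter

We consider coherent propagation of $N$ flavours under a constant Hermitian Hamiltonian, which may contain any matter potential. Let $\lambda_j$ be its distinct eigenvalues and $a_j$ the weight of the initial flavour $\nu_\alpha$ in the $j$th eigenspace. Without degeneracy, $a_j=|U^m_{\alpha j}|^2$, where $U^m$ is the mixing matrix in matter. With degeneracy we complete the list of weights with zeros. The survival and oscillation probabilities are

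$$P(L)=\Big|\sum_j a_je^{-i\lambda_jL}\Big|^2,\qquad Q=1-P. \tag{1}$$

Each flavour mode is a qubit, empty or occupied [2]. The reduced density matrix of mode $\alpha$ is ${\rm diag}(Q,P)$. Its entanglement entropy with the other modes, and the mean of this entropy, are

$$S=h(P)=-P\ln P-Q\ln Q,\qquad \bar S=\lim_{L\to\infty}\frac1L\int_0^LS\,dL'. \tag{2}$$

The limit exists because $S$ is almost periodic. At fixed energy $E$, it is the area under the entropy curve per unit $L/E$.

We also define

$$\mathcal S(a_1,\dots,a_N)=\Big\langle h\Big(\big|\textstyle\sum_ja_je^{i\phi_j}\big|^2\Big)\Big\rangle,\qquad \sigma=\sum_ja_j^2,\qquad \tau=\sum_ja_j^4, \tag{3}$$

where $\langle\cdot\rangle$ is the average over independent uniform phases. We call the spectrum generic if the gaps $\lambda_j-\lambda_1$, $j\ge2$, are rationally independent. In that case Weyl's equidistribution theorem gives $\bar S=\mathcal S$.

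Two flavour spectra are always generic. With $\Delta=m_2^2-m_1^2>0$, vacuum angle $0<\theta<\pi/2$ and $A=2\sqrt2G_FN_eE$, the matter parameters are [14]

$$\Delta^m=\sqrt{(\Delta\cos2\theta-A)^2+\Delta^2\sin^22\theta},\qquad \cos2\theta^m=\frac{\Delta\cos2\theta-A}{\Delta^m},$$

where $A$ changes sign for antineutrinos. The weights are $1-b$ and $b$, with $b=(1-|\cos2\theta^m|)/2$. Equivalently,

$$A=\Delta\cos2\theta\pm\Delta\sin2\theta\,\frac{1-2b}{2\sqrt{b(1-b)}}. \tag{4}$$

Thus $b=1/2$ at the MSW resonance, and $b$ decreases to zero on either side.

## 3 Entanglement Entropy for Two Flavour Oscillation in Matter

For $u\ge v\ge0$, the Fourier series of $\ln|\sqrt u+\sqrt v e^{i\phi}|^2$ begins with $\ln u+2\sqrt{v/u}\cos\phi$. Hence $P=|\sqrt u+\sqrt ve^{i\phi}|^2$ satisfies

$$\langle P\ln P\rangle=(u+v)\ln u+2v.$$

If $\sqrt u+\sqrt v\le1$, then $Q=|\sqrt X-\sqrt Ye^{i\phi}|^2$, where

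$$X+Y=1-u-v,\qquad XY=uv,\qquad X\ge Y\ge0. \tag{5}$$

The same integral applies to $Q$, and so

$$f(u,v)\equiv\langle h(P)\rangle=-(u+v)\ln u-2v-(X+Y)\ln X-2Y. \tag{6}$$

**Constant density.** For a neutrino produced in the medium, $u=(1-b)^2$, $v=b^2$ and $X=Y=b(1-b)$. Eq. (6) gives

$$\boxed{\bar S(b)=2b(1-b)\ln\frac{1-b}{b}-2\ln(1-b)-2b.} \tag{7}$$

This also controls finite baselines. The entropy is even in $L$ and has period $\ell=4\pi E/\Delta^m$, so the area equals $\bar SL$ at every multiple of $\ell/2$. Since $0\le S\le\ln2$, the deviation in between is at most $(\ell/2)\bar S(1-\bar S/\ln2)\le\ell\ln2/8$.

The derivative of Eq. (7) is

$$\bar S'(b)=2(1-2b)\Big[\ln\frac{1-b}{b}-\frac1{1-b}\Big]. \tag{8}$$

The bracket decreases strictly. It vanishes when $\omega=b/(1-b)$ obeys $\omega e^{\omega}=1/e$, that is, when $\omega=W(1/e)$. Therefore $\bar S$ rises from zero to

$$S_2^{\max}=2\ln[1+W(1/e)]\quad\text{at}\quad b_*=\frac{W(1/e)}{1+W(1/e)}, \tag{9}$$

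and then falls to $2\ln2-1$ at $b=1/2$. As a function of $A$, the mean entropy has two equal maxima, located by Eq. (4). Between them it has a strict local minimum at the resonance.

The comparison with vacuum follows. Let $b_0=\min(\sin^2\theta,\cos^2\theta)$.

- If $\bar S(b_0)<2\ln2-1$, matter increases the mean entropy exactly when $b>b_0$. This means that $A$ lies strictly between $0$ and $2\Delta\cos2\theta$.
- Otherwise, let $b_1$ be the solution of $\bar S(b_1)=\bar S(b_0)$ on the other side of $b_*$, with $b_1=b_0$ if $b_0=b_*$. Matter increases the mean entropy exactly when $b$ lies strictly between $b_0$ and $b_1$.

**Varying density.** Now let the neutrino cross an arbitrary profile and then enter a uniform medium, possibly vacuum, with parameter $b$. Let $q\le1/2$ be the smaller of its two eigenstate populations there. One flavour then has $u=(1-b)(1-q)$ and $v=bq$, with $\{X,Y\}=\{b(1-q),\,q(1-b)\}$. For $q\le b$, Eq. (6) gives

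$$\bar S=h(b)-2q-\ln(1-q)+q(1-2b)\ln\frac{1-b}b. \tag{10}$$

For $q\ge b$, the roles of $b$ and $q$ are exchanged.

For $q<b$, the derivative $\partial_q\bar S$ increases with $q$. For $q>b$ it equals $y\,[1-2b-2b\sinh(y)/y]$, where $y=\ln[(1-q)/q]$, and this bracket also increases with $q$. The two derivatives agree at $q=b$. So the derivative never turns from positive to negative, and the maximum is at $q=0$ or $q=1/2$:

$$\bar S\le\max\{h(b),\ \ln2-2b-\ln(1-b)\}. \tag{11}$$

This bound is attained. Layers of two different densities rotate the Bloch vector about two non-parallel axes. Finite products of such rotations give every rotation [15], and hence every $q$.

## 4 Entanglement Entropy for Three Flavour Oscillation in Matter

We take $a_1,a_2,a_3>0$, since a zero weight returns us to Eq. (7). Put $k_3=a_1a_2$ and $\psi_3=\phi_1-\phi_2$, and cyclically. Then

$$P=\sigma+2\sum_jk_j\cos\psi_j,\qquad Q=2\sum_jk_j(1-\cos\psi_j),\qquad 2\sum_jk_j=1-\sigma. \tag{12}$$

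We need two sets of angles. If all $a_j<1/2$, the weights are the sides of a triangle. We denote its area by $K$ and the angle opposite $a_j$ by $\gamma_j$. If some $a_j\ge1/2$, we set that $\gamma_j=\pi$, the other two angles to zero, and $K=0$. The second set is defined by

$$\kappa^2=k_1k_2+k_2k_3+k_3k_1=a_1a_2a_3,\qquad \beta_j=\arctan\frac{k_j}\kappa=\arctan\frac\kappa{a_j}. \tag{13}$$

Since $\sum_{i<j}\tan\beta_i\tan\beta_j=1$, we have $\sum_j\beta_j=\pi/2$.

**The survival term.** The Cassaigne–Maillot formula [11] states that

$$m\equiv\langle\ln P\rangle=\frac2\pi\sum_j\big[\gamma_j\ln a_j+\Lambda(\gamma_j)\big],\qquad \Lambda(x)=-\int_0^x\ln(2\sin x')\,dx'. \tag{14}$$

In particular $m=2\ln a_1$ when $a_1\ge1/2$.

Put $x=\pi-\psi_3$ and $T=a_1^2+a_2^2-2k_3\cos x$. By Jensen's formula, the average of $\ln P$ over $\phi_3$ is $\ln\max(T,a_3^2)$. For $0<x<\pi$ we have $T>a_3^2$ exactly when $x>\gamma_3$. Integration by parts gives

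$$
\begin{aligned}
2k_3\langle\cos\psi_3\ln P\rangle&=\frac1\pi\int_{\gamma_3}^\pi\frac{4k_3^2\sin^2x}{T}\,dx\\
&=\frac1\pi\int_{\gamma_3}^\pi\Big[a_1^2+a_2^2+2k_3\cos x-\frac{(a_1^2-a_2^2)^2}{T}\Big]dx\\
&=\frac2\pi\big(a_1^2\gamma_2+a_2^2\gamma_1-2K\big).
\end{aligned}
$$

The last step uses $k_3\sin\gamma_3=2K$ and the law of tangents, in the form

$$\int_{\gamma_3}^\pi\frac{a_1^2-a_2^2}{T}dx=2\arctan\Big(\frac{a_1-a_2}{a_1+a_2}\cot\frac{\gamma_3}2\Big)=\gamma_1-\gamma_2.$$

Adding the three cyclic terms in Eq. (12), we obtain

$$\langle P\ln P\rangle=\sigma(m+2)-\frac2\pi\Big(\sum_ja_j^2\gamma_j+6K\Big). \tag{15}$$

**The oscillation term.** Define $n=\langle\ln Q\rangle$ and $g_j=-\langle\cos\psi_j\ln Q\rangle$. We treat the $k_j$ as independent positive variables, with $\kappa$ and $\beta_j$ expressed through them, and differentiate in $k=k_3$. This is allowed under the average because $0\le\partial_k\ln Q\le1/k$.

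At fixed $\psi_3$, put $s=|\sin(\psi_3/2)|$. Then $\partial_kQ=4s^2$ and

$$Q=2(2ks^2+k_1+k_2)-2\sqrt{(k_1+k_2)^2-4k_1k_2s^2}\,\cos(\psi_1-{\rm const}).$$

The average of $1/Q$ over $\psi_1$ is therefore $1/(4s\sqrt{k^2s^2+\kappa^2})$. Substituting $z=\cos(\psi_3/2)$ gives

$$
\begin{aligned}
\partial_kn&=\frac2\pi\int_0^1\frac{dz}{\sqrt{k^2+\kappa^2-k^2z^2}}=\frac{2\beta_3}{\pi k},\\
\partial_kg_3&=\frac2\pi\int_0^1\frac{(1-2z^2)\,dz}{\sqrt{k^2+\kappa^2-k^2z^2}}=\frac2\pi\Big(\frac\kappa{k^2}-\frac{\kappa^2\beta_3}{k^3}\Big).
\end{aligned}\tag{16}
$$

As $k\to\infty$, $Q/k$ decreases to $2-2\cos\psi_3$, so $n-\ln k\to0$ and $g_3\to1$. The solutions with these limits are

$$n=\ln\kappa+\frac2\pi\sum_j{\rm Ti}_2(\tan\beta_j),\qquad {\rm Ti}_2(x)=\int_0^x\frac{\arctan x'}{x'}dx', \tag{17}$$

$$\pi g_3=C\beta_3-\frac{k_2}{k_1}\beta_1-\frac{k_1}{k_2}\beta_2-\frac\kappa k,\qquad C=2+\frac{2(k_1+k_2)}k+\frac{k_1k_2}{k^2}. \tag{18}$$

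Eq. (17) is the known spanning tree formula [12]. Its derivative follows from $\sum\beta_j=\pi/2$, and its limit from ${\rm Ti}_2(x)={\rm Ti}_2(1/x)+\frac\pi2\ln x$.

To verify Eq. (18), we use

$$\partial_kC=-\frac{2\kappa^2}{k^3},\qquad \partial_k\kappa=\frac{k_1+k_2}{2\kappa},\qquad \partial_k\beta_i=-\frac{k_i}{2\kappa(k+k_i)}\quad(i=1,2),$$

together with $\sum_j\partial_k\beta_j=0$. The terms containing derivatives of the angles add to $[2k_1k_2+3k(k_1+k_2)]/(2\kappa k^2)$. Adding $-\partial_k(\kappa/k)$ gives $2\kappa/k^2$, as Eq. (16) requires. The limit is correct because $\beta_3\to\pi/2$ and $\kappa/k\to0$.

In terms of the weights, Eq. (18) reads

$$\pi k_3g_3=(1-\sigma+a_3^2)\beta_3-a_1^2\beta_1-a_2^2\beta_2-\kappa.$$

Inserting this and its cyclic partners in $\langle Q\ln Q\rangle=(1-\sigma)n+2\sum k_jg_j$ gives

$$\langle Q\ln Q\rangle=(1-\sigma)(n+1)-\frac2\pi\Big(\sum_ja_j^2\beta_j+3\kappa\Big). \tag{19}$$

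Eqs. (15) and (19) give the three flavour mean entropy,

$$\boxed{\mathcal S=-\sigma(m+2)-(1-\sigma)(n+1)+\frac2\pi\Big[\sum_ja_j^2(\beta_j+\gamma_j)+6K+3\kappa\Big],} \tag{20}$$

where $m$ and $n$ are given by Eqs. (14) and (17). No expansion in a mixing angle, mass ratio or density has been made.

We shall need one value. At $(3/4,1/8,1/8)$ we have $\sigma=19/32$ and $\kappa=\sqrt3/16$. Truncating the alternating series ${\rm Ti}_2(x)=x-x^3/9+x^5/25-\cdots$ after one and seven terms respectively gives ${\rm Ti}_2(\sqrt3/12)<0.1444$ and ${\rm Ti}_2(\sqrt3/2)<0.8085$. Hence $n<-1.101$, and the two terms of $-\langle Q\ln Q\rangle$ exceed $0.041$ and $0.272$. Also $-\langle P\ln P\rangle=\frac{19}{16}\ln\frac43-\frac1{16}>0.279$. Thus

$$\mathcal S(3/4,1/8,1/8)>0.592. \tag{21}$$

## 5 Maximum Entanglement Entropy for $N$ Flavours

We now show that, for every $N\ge2$, the function $\mathcal S$ has exactly one maximiser up to permutation. It has the form

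$$\boxed{(a_1,\dots,a_N)=\Big(a,\frac{1-a}{N-1},\dots,\frac{1-a}{N-1}\Big),\qquad a=a_N^*\in\Big(\frac1{\sqrt2},1\Big),} \tag{22}$$

where $a_N^*$ is the only stationary point of $\mathcal S$ along this family in $1/2<a<1$. Writing $S_N^{\max}$ for the maximum, we also show that

$$\boxed{\bar S\le S_N^{\max}} \tag{23}$$

for every constant Hamiltonian when $N\le3$. For $N\ge4$ we prove Eq. (23) when the spectrum is generic or $\sigma\ge1/2$. The bound is sharp, since any weights can be combined with a generic spectrum.

**One weight must exceed one half.** We use the series

$$\ln2-h(P)=\sum_{p\ge1}\frac{(2P-1)^{2p}}{2p(2p-1)}, \tag{24}$$

which converges uniformly on $[0,1]$. Over the phases, $P$ has mean $\sigma$ and variance $\sigma^2-\tau$. Over the baseline it has the same mean and at least this variance, because all its Fourier coefficients are non-negative. The first term of Eq. (24) therefore gives

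$$\max(\bar S,\mathcal S)\le\ln2-2\big[(\sigma-\tfrac12)^2+\sigma^2-\tau\big]. \tag{25}$$

If all $a_j\le1/2$, then $\tau\le\sigma/4$, and the bracket is at least $2\sigma^2-\frac54\sigma+\frac14\ge\frac7{128}$. In that case

$$\max(\bar S,\mathcal S)\le\ln2-\tfrac7{64}<0.584. \tag{26}$$

For $N\ge3$, Eq. (21) shows that such weights cannot be optimal. For $N=2$, one weight is always at least $1/2$. We may therefore take $a=a_1\in[1/2,1)$, and we put $d=1-a$.

**The other weights must be equal.** Let $\zeta=\sum_{j\ge2}a_je^{i\phi_j}$, so that $|\zeta|\le d\le a$. Averaging over $\phi_1$ gives $\mathcal S=\langle f(a^2,|\zeta|^2)\rangle$.

Eq. (5) implies $(X-Y)\partial_uX=-(X+v)$ and $(X-Y)\partial_vX=-(X+u)$. With $t=X/u$, differentiation of Eq. (6) gives

$$\partial_uf=\ln t-\frac vu\Big(1+\frac1t\Big),\qquad \partial_vf=\ln t-1-\frac1t. \tag{27}$$

At $u=a^2$, the ratio $t$ decreases as $v$ runs from $0$ to $d^2$, and

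$$\frac da\le t\le\frac{1-a^2}{a^2}\le3. \tag{28}$$

Since $\partial_vf$ increases with $t$ and $\ln3<4/3$, the function $f$ is concave and strictly decreasing in $v$.

Now $|\zeta|^2$ is convex in $(a_2,\dots,a_N)$. Along any segment it is strictly convex for almost all phases. Hence $\mathcal S$ is strictly concave in these weights at fixed $a$. It is also symmetric in them, so it is largest exactly when they are equal.

**The large weight is unique.** Along the family in Eq. (22),

$$\mathcal S=\langle F(a)\rangle,\qquad F(a)=f(a^2,d^2R),\qquad R=\Big|\frac1{N-1}\sum_{j\ge2}e^{i\phi_j}\Big|^2\in[0,1].$$

We study $F$ at fixed $R$. With $v=d^2R$, Eqs. (5) and (27) give

$$a^2(1+t)+v(1+1/t)=1, \tag{29}$$

$$\frac d2F'=(ad-v)\ln t+v\Big(1+\frac1t\Big)\frac{a-d}a. \tag{30}$$

For $R=1$, where $X=Y$ and $t=d/a$, Eq. (30) follows directly from Eq. (8).

First let $1/2<a\le1/\sqrt2$, so that $ad-v>0$. If $t\ge1$, then $F'>0$, except that $F'=0$ at the single point $R=0$, $a=1/\sqrt2$. If $t<1$, Eqs. (28) and (29) give

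$$(ad-v)\Big(1+\frac1t\Big)=a-d-\frac{a(1-t)(at-d)}t\le a-d,$$

$$v\Big(1+\frac1t\Big)\frac{a-d}a=d(1-t)+(1-2a^2)\Big(t-\frac da\Big)\ge d(1-t).$$

Combining these with $\ln t\ge-\frac12(1-t)(1+1/t)$, we find $d\,F'\ge(1-t)(3-4a)>0$.

Next let $1/\sqrt2<a<1$. A second differentiation gives

$$\frac{F''}2=(1+R)\ln t+R\Big(1+\frac1t\Big)\Big(\frac1{a^2}-2\Big)+\frac{t'}t\Big[a-dR-R(a-d)\frac d{at}\Big]. \tag{31}$$

The first term is negative by Eq. (28), and the second is not positive. The last bracket is at least $a(1-R)\ge0$, because $t\ge d/a$. For $R<1$, Eq. (29) gives

$$t'=-\frac{2(1+t)(at-dR)}{X-Y}\le0,$$

while $t'=-1/a^2$ for $R=1$. Hence $F''<0$.

By Eqs. (28) and (30), $F'$ is bounded uniformly in $R$ on compact subintervals of $(1/2,1)$, so we may differentiate under the average. Thus $\mathcal S$ has positive derivative on $(1/2,1/\sqrt2]$, is strictly concave on $[1/\sqrt2,1]$, and vanishes at $a=1$. This proves Eq. (22), and also Eq. (23) for generic spectra.

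**Spectra that are not generic.** If $\sigma\ge1/2$, all Fourier coefficients of $2P-1$ in the phases are non-negative, and the same holds for its powers. The phase average keeps only the constant coefficient. The baseline average keeps it together with every other term whose frequency vanishes. Eq. (24) therefore gives $\bar S\le\mathcal S\le S_N^{\max}$.

There remains $N=3$ with $\sigma<1/2$. By Eq. (26) we may assume $a\ge1/2$. Then $\sigma\ge a^2+d^2/2$ forces $a\le2/3$. With $r=a_2a_3\le d^2/4$, the quantity $\sigma^2-\tau=2a^2(d^2-2r)+2r^2$ decreases with $r$. Hence

$$\sigma^2-\tau\ge a^2d^2+\frac{d^4}8\ge\frac4{81}+\frac1{648}=\frac{11}{216}.$$

Eq. (25) now gives $\bar S\le\ln2-11/108<0.5913$, which is below the value in Eq. (21). This completes the proof of Eq. (23).

**Dependence on the number of flavours.** The maximiser has no zero weight, so $S_N^{\max}$ increases strictly with $N$.

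At $a=1/\sqrt2$, Eq. (27) gives $f=\ln2-2v+O(v^2)$, where $\langle v\rangle=d^2/(N-1)$ and $\langle v^2\rangle\le2\langle v\rangle^2$. Therefore

$$\ln2-S_N^{\max}\le\frac{3-2\sqrt2}{N-1}+O(N^{-2}).$$

At the maximiser, Eq. (25) gives

$$\ln2-S_N^{\max}\ge2(\sigma-\tfrac12)^2+\frac{4a^2d^2}{N-1}.$$

Together these force $\sigma\to1/2$. Hence $a_N^*\to1/\sqrt2$ and $4a^2d^2\to3-2\sqrt2$, so that

$$S_N^{\max}=\ln2-\frac{3-2\sqrt2}{N}+o(1/N). \tag{32}$$

## 6 Numerical Results

The numbers below are direct evaluations of the closed formulas and involve no simulation.

For two flavours, $W(1/e)\approx0.2785$ gives $b_*\approx0.218$, or $\sin^22\theta^m\approx0.681$. We take the parameters of Ref. [3]: $\theta=34^\circ$, $\Delta=8.0\times10^{-5}\,{\rm eV}^2$ and density $3\,{\rm g/cm^3}$. With electron fraction $1/2$, these give $|A|/\Delta\approx2.85\,E/{\rm GeV}$, $b_0\approx0.313$ and $b_1\approx0.145$.

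| Point | $A/\Delta$ | $E$ (GeV) | $\bar S$ |
|---|---|---|---|
| Equal to vacuum | $-0.56$ | $0.20$ ($\bar\nu$) | $0.463$ |
| Maximum | $-0.26$ | $0.09$ ($\bar\nu$) | $0.491$ |
| Vacuum | $0$ | – | $0.463$ |
| MSW resonance | $0.37$ | $0.13$ | $0.386$ |
| Equal to vacuum | $0.75$ | $0.26$ | $0.463$ |
| Maximum | $1.01$ | $0.35$ | $0.491$ |
| Equal to vacuum | $1.31$ | $0.46$ | $0.463$ |

At this density, matter increases the mean entropy for neutrinos between about $0.26$ and $0.46$ GeV, and for antineutrinos below about $0.20$ GeV. Outside these ranges it lowers the mean entropy. Both behaviours described in Ref. [3] therefore occur, at different energies.

For a neutrino that leaves a varying profile into vacuum, Eq. (11) gives the sharp limit $h(b_0)\approx0.621$. It is reached when the neutrino emerges as a mass eigenstate.

For three flavours, Eq. (20) gives the following values.

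| Weights | Case | $\mathcal S$ |
|---|---|---|
| $(1/3,1/3,1/3)$ | Trimaximal mixing | $0.456$ |
| $(0.672,0.306,0.022)$ | $\nu_e$ in vacuum, $\theta_{12}=34^\circ$, $\sin^2\theta_{13}=0.022$ | $0.495$ |
| $(3/4,1/8,1/8)$ | Eq. (21) | $0.593$ |
| $\approx(0.74,0.13,0.13)$ | Maximum | $0.594$ |

The small third weight of $\nu_e$ already lifts its mean entropy above the limit for every constant two flavour Hamiltonian.

## 7 Conclusions

We have obtained the mean entanglement entropy in matter exactly, in Eq. (7) for two flavours and in Eq. (20) for three flavours with a generic spectrum. For two flavours, this decides at every density and energy whether matter increases the entropy. It also gives the sharp limit after any density profile.

Maximal mixing does not maximise the mean entanglement. The optimum has one dominant eigenstate, with the remaining weight shared equally. For a neutrino produced in a uniform medium, the mean entropy of its initial flavour mode is at most about $0.71$ bits with two flavours and $0.86$ bits with three, whatever the mixing and matter potential.

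All the results assume coherent propagation. For $N\ge4$, we have not proved Eq. (23) when the gaps are rationally dependent and $\sigma<1/2$.
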